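# Secure lossy compression beyond the exponent: sharp guessing probabilities, known plaintext, and unrestricted variable-length codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Shannon cipher system with distortion, Weinberger and Merhav, and Issa and Wagner, found the optimal exponent of the eavesdropper's success probability for memoryless sources. We determine the probability itself, for arbitrary sources, in terms of the blind-guessing probability and the keyless optimum. Away from the critical key rate, our bounds agree up to a constant factor. We also find the single-letter exponent when the eavesdropper knows part of each source symbol, for fixed-length codes and for unrestricted variable-length codes. Even without side information, variable-length codes can beat the fixed-length exponent by an arbitrarily large factor.

## 1. Setting and previous results

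Alice observes a source, shares a uniform secret key with Bob, and sends a public cryptogram $M$. Eve knows the code, sees $M$, and makes one guess. We write $\log$ for $\log_2$.

In the *memoryless setting*, $X^n$ is i.i.d. with a full-support law $P$ on a finite set $\mathcal X$, where $|\mathcal X|\ge2$. Bob outputs $W^n\in\mathcal W^n$ and Eve outputs $Z^n\in\mathcal Z^n$, over finite alphabets. Their distortion measures $d_L,d_E$ are finite, nonnegative and averaged over the block. Under each measure, every source letter has a zero-distortion reproduction.

Bob *errs* if $d_L>D_L$, and Eve *succeeds* if $d_E\le D_E$. The setting is *lenient* if, for every $n$ and $w^n$, there is a $z^n$ such that $d_L(x^n,w^n)\le D_L$ implies $d_E(x^n,z^n)\le D_E$.

For a joint law $\tau$ of $X$ and a finite-valued $Y$, put
$$R_\tau(X|Y)=\min_{P_{Z|XY}:\ \mathbb E d_E(X,Z)\le D_E} I(X;Z|Y).$$
This is continuous in $\tau$ [3, Proposition 1]. Let $R_L(Q)$ be Bob's rate–distortion function for source law $Q$, and define
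$$E_0=\min_Q\{D(Q\|P)+R_Q(X)\},$$
$$F(Q,\rho)=\max\{R(X|W): X\sim Q,\ \mathbb E d_L\le D_L,\ I(X;W)\le\rho\}.$$

Let $\rho$ be the cryptogram rate, $r$ the key rate, and $\alpha>0$ Bob's required error exponent. Weinberger and Merhav [1] proved that, in the lenient setting, the optimal exponent of Eve's success probability is $\min\{r,E_0\}$. Their converse allows variable key length under three conditions: bounded key rate, uniform concentration of the key rate on type classes, and an encoder that is injective in the key.

The strongest results I know are the journal version [2] and the work of Issa and Wagner [3]. Both remove leniency. For fixed-length codes with $\rho$ above the least feasible rate, the optimal exponent is
$$\min\Big\{E_0,\ r+\min_{Q:\,D(Q\|P)\le\alpha}\big[D(Q\|P)+F(Q,\rho)\big]\Big\}.\tag{1}$$
Reference [2] also treats a restricted class of variable-rate codes.

These results determine Eve's probability only up to a factor $2^{o(n)}$. They assume a memoryless source and no side information. Related work uses other secrecy criteria: lists [4, 5], lossless guessing moments [6], and equivocation [7].

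## 2. New results

### 2.1 The success probability, for any source

Let $X$ be any random element, $\mathcal G$ a finite set of guesses, and $g(x,z)\in[0,1]$ a gain function as in [11]. The main example is the indicator that Eve succeeds. Define
$$v(M)=\sum_m\max_{z\in\mathcal G}\mathbb E\big[g(X,z)\mathbf 1\{M=m\}\big],\qquad p_0=\max_z\mathbb E\,g(X,z),$$
and assume $p_0>0$.

Fix any error criterion for Bob and a tolerance $\varepsilon$. An *$(N,K)$-code* has $N\ge2$ cryptograms, $K$ equiprobable keys, and error probability at most $\varepsilon$. Let $p(N,K)$ be the infimum of $v(M)$ over such codes, which we assume exist. Statements about $p$ hold both for the class of deterministic encoders and for the class of privately randomized encoders. We write $p^{\rm rand}$ when randomization is needed.

**Theorem 1.** *Let $q=p(N,1)$ be the keyless optimum and $L=\ln(4N|\mathcal G|)$. For all $\lambda>0$ and $b>1$,*
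$$p(N,K)\ge\max\{p_0,\ q/K\},\tag{2}$$
$$p(N,K)\le\frac{(1+\lceil\log_bN\rceil)(e^\lambda-1)p_0+(b+1)Lq/K}{\lambda},\tag{3}$$
$$p^{\rm rand}(2N,K)\le\frac{(e^\lambda-1)p_0+2Lq/K}{\lambda}.\tag{4}$$

The upper bounds come from encrypting the output of a keyless code. Bob's reconstruction is unchanged for every value of the key.

**Corollary 2.** *Take any sequence of problems with $\log(N|\mathcal G|)=O(n)$, and put $\Lambda=\max\{p_0,q/K\}$.*

1. *Always, $\Lambda\le p(N,K)\le O(n)\Lambda$.*
2. *If $p_0$ and $q/K$ differ by a factor of at least $e^{\gamma n}$ for some fixed $\gamma>0$, then $p(N,K)=\Theta(\Lambda)$.*
3. *If $nq/K=o(p_0)$, then $p^{\rm rand}(2N,K)=(1+o(1))p_0$.*

In particular, the main theorem of [1] sharpens as follows.

**Corollary 3.** *In the lenient memoryless setting, take any deterministic rate–distortion codes with $N_n=2^{O(n)}$ words and error probabilities $\varepsilon_n\to0$. Use tolerance $\varepsilon_n$, and let $K_n=2^{\lceil nr\rceil}$. Then*
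$$p(N_n,K_n)=\begin{cases}\Theta(2^{-nr}),&r<E_0,\\ \Theta(p_0),&r>E_0.\end{cases}$$
*If $0<D_E<\min_z\mathbb E\,d_E(X,z)$, then*
$$p_0=\Theta\big(n^{-1/2}2^{-nE_0}\big).\tag{5}$$
*With one extra cryptogram bit and private randomization, a single sequence of ciphers attains $O(2^{-nr})$ in the first case and $(1+o(1))p_0$ in the second, simultaneously for all lenient levels $D_E$.*

*Everything except (5) also holds for any finite-alphabet source with memory for which $E_0:=\lim-\frac1n\log p_0$ exists.*

### 2.2 Known plaintext and variable length

Return to the memoryless setting, without leniency. Eve now also observes $S^n$, where $S_i=s(X_i)$ for a fixed map $s$. This covers all memoryless side information that is also known to Alice, since it can be made part of $X$. The blind exponent becomes
$$E_0=\min_Q\{D(Q\|P)+R_Q(X|S)\}.$$

The key is a stream $\Omega$ of fair bits independent of $X^n$. Alice may randomize, and sends $M$ in a finite set $\mathcal M$. As in [1], the key length $T$ is determined by $(M,\Omega)$. Bob's output is a function of $M$ and $B=(\Omega_1,\dots,\Omega_T)$. No regularity condition is imposed. We consider three models.

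| Model | Cryptogram | Key | Bob's error probability |
|---|---|---|---|
| FF | $\log\lvert\mathcal M\rvert\le n\rho+o(n)$ | $T\le nr+o(n)$ | $\le2^{-n\alpha+o(n)}$ |
| FV | $\log\lvert\mathcal M\rvert\le n\rho+o(n)$ | $\mathbb ET\le nr+o(n)$ | $\le2^{-n\alpha+o(n)}$ |
| VV | $H(M)\le n\rho+o(n)$ | $\mathbb ET\le nr+o(n)$ | $o(1)$ |

An exponent $E\ge0$ is *achievable* if some sequence of codes holds Eve's success probability to at most $2^{-nE+o(n)}$.

For real $E$, let $\mathcal R(Q,E)$ be the set of $(\rho,r)\in[0,\infty)^2$ for which some law of $(X,U,W)$, with $X\sim Q$ and $|\mathcal U|\le|\mathcal X||\mathcal W|+4$, satisfies
$$\begin{aligned}&\mathbb E d_L(X,W)\le D_L,&&I(X;U,W)\le\rho,\\&E\le R(X|U,S),&&E\le r-I(W;S|U)+R(X|U,W,S).\end{aligned}\tag{6}$$

**Theorem 4.** *The exponent $E$ is achievable if and only if $E\le E_0$ and the following condition holds.*

- *FF: $(\rho,r)\in\mathcal R\big(Q,E-D(Q\|P)\big)$ whenever $D(Q\|P)\le\alpha$.*
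- *FV: $(\rho,r)\in\mathcal R(P,E)$, and $R_L(Q)\le\rho$ whenever $D(Q\|P)\le\alpha$.*
- *VV: $(\rho,r)\in\operatorname{conv}\mathcal R(P,E)$.*

*It suffices to use deterministic encoders that read only $T$ key bits, with $T$ a function of $X^n$. In model VV the error probability can be made zero.*

When $S$ is constant, deleting $U$ only relaxes (6). The FF case then recovers (1). The FV case gives $\min\{E_0,r+F(P,\rho)\}$, with none of the three regularity conditions of [1]. Section 6 shows that the auxiliary $U$ and the convex hull are both necessary in general.

**Origin of the methods.** Encrypting by a short list of key-indexed transformations appears in [8, 9], and key-indexed random codebooks appear in [3]. Splitting messages before encryption is homophonic substitution; Ryabko [10] combines such randomization with a short key. Here messages are split according to their value to Eve, rather than their probability. Two-layer codes are standard for equivocation [7]. The new step in our converse extracts $U$ from Eve's sequential predictions of her own side information, separately along each sample path.

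## 3. Proofs of Theorem 1 and Corollary 2

**Lemma 5.** *Let $\Gamma$ be a finite cyclic group. Let $\mathcal F$ be a finite family of pairs $(f,\lambda)$ with $f:\Gamma\to[0,\infty)$ and $\lambda>0$, and write $\bar f$ for the average of $f$. There are $\theta_1,\dots,\theta_K\in\Gamma$ such that, for all $m\in\Gamma$ and $(f,\lambda)\in\mathcal F$,*
$$\frac1K\sum_{k=1}^Kf(m-\theta_k)\le\frac{e^\lambda-1}{\lambda}\bar f+\frac{\ln(2|\Gamma||\mathcal F|)}{\lambda K}\max f.$$

*Proof.* Draw the shifts independently and uniformly. Ignore $f=0$ and normalize $\max f=1$. Convexity gives
$$\mathbb E e^{\lambda f(m-\theta_k)}\le1+(e^\lambda-1)\bar f\le\exp\big((e^\lambda-1)\bar f\big).$$
By independence and Markov's inequality, each claimed inequality fails with probability at most $1/(2|\Gamma||\mathcal F|)$. A union bound finishes the proof. ∎

**Proof of (2).** Blind guessing earns $p_0$. Also, some key value has conditional error probability at most $\varepsilon$, and fixing that value gives an $(N,1)$-code. If Eve plays optimally against this code, she earns at least $q$ conditionally on that key value. She therefore earns at least $q/K$ overall.

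**Setup for the upper bounds.** Let $J\in\{1,\dots,N\}$ be the output of a keyless code, and put
$$G(j,z)=\mathbb E\big[g(X,z)\mathbf 1\{J=j\}\big].$$
Then $\sum_jG(j,z)\le p_0$ for every $z$. Choose weights $w_j\ge\max_zG(j,z)$, with sum $w$. We prove (3) and (4) with $w$ in place of $q$. Choosing equality in the weights gives $w=v(J)$, which can be made arbitrarily close to $q$.

**Proof of (4).** Give message $j$ its own set of $1+\lfloor Nw_j/w\rfloor$ labels in $\mathbb Z_{2N}$. At most $2N$ labels are needed. Alice picks a label $J'$ of $J$ uniformly. With key $k$, she sends $M=J'+\theta_k$, from which Bob recovers $J$.

Define $G'$ from $J'$ as $G$ was defined from $J$. Each $G'(\cdot,z)$ has maximum at most $w/N$ and average at most $p_0/(2N)$. Lemma 5 gives shifts for which
$$v(M)=\sum_m\max_z\frac1K\sum_kG'(m-\theta_k,z)\le2N\left[\frac{e^\lambda-1}{\lambda}\,\frac{p_0}{2N}+\frac{L}{\lambda K}\,\frac wN\right].$$

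**Proof of (3).** Partition the messages into the classes
$$\{j:wb^{-\ell}<w_j\le wb^{1-\ell}\},\qquad \ell=1,\dots,\lceil\log_bN\rceil,$$
and one remaining class, in which $w_j\le w/N$. If $a_C$ is the largest weight in a nonempty class $C$, then $\sum_C|C|a_C\le bw+w$.

Identify each nonempty class with a cyclic group, and encrypt inside it using the shifts of Lemma 5. This adds no cryptograms and needs no randomization. As above, the cryptograms in $C$ contribute at most
$$\frac{e^\lambda-1}{\lambda}p_0+\frac{L|C|a_C}{\lambda K}$$
to $v(M)$. Summing over the classes gives (3). ∎

**Proof of Corollary 2.** Both $L$ and $\log N$ are $O(n)$. For part 1, use (3) with $b=2$ and $\lambda=1$.

For part 2, suppose first that $q/K\ge e^{\gamma n}p_0$. With $b=2$ and $\lambda=\gamma n$, both terms of (3) are $O(q/K)$. Suppose instead that $p_0\ge e^{\gamma n}q/K$. With $b=e^{\gamma n/2}$ and $\lambda=1$, we have $\log_bN=O(1)$. The first term is then $O(p_0)$ and the second is $o(p_0)$.

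For part 3, use (4) with $\lambda=\sqrt{Lq/(Kp_0)}\to0$. ∎

## 4. Type estimates and the proof of Corollary 3

We use the standard type-class size estimates [12]. On fixed alphabets, all $o(n)$ terms below are uniform.

A test channel applied to an $n$-type can be rounded to a joint $n$-type without increasing its distortion. Round the counts down, and give the leftover positions zero-distortion letters. The joint law changes by $O(1/n)$.

**(T1) Ball bound.** Fix $y^n,z^n$. The number of $x^n$ having joint type $\tau$ with $y^n$ and satisfying $d_E(x^n,z^n)\le D_E$ is at most
$$2^{n[H_\tau(X|Y)-R_\tau(X|Y)]+o(n)}.$$
Indeed, each admissible type of $(X,Y,Z)$ contributes at most $2^{nH(X|Y,Z)}$ sequences and has $I(X;Z|Y)\ge R_\tau(X|Y)$.

**(T2) Guessing.** Given $y^n$, there is a randomized guess that succeeds on every $x^n$ with probability at least $2^{-nR_\tau(X|Y)-o(n)}$, where $\tau$ is the joint type of $(x^n,y^n)$.

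To see this, guess $\tau$ uniformly, as in [3]. Round an optimal test channel for it, and draw $z^n$ uniformly from the resulting conditional type class given $y^n$. If $\tau$ was right, the intended triple type occurs with probability at least $2^{-nI(X;Z|Y)-o(n)}$.

**(T3) Covering.** Fix a type $\tau$ of $(X,Y,V)$ and a word $y^n$ of its $Y$-marginal type. There are at most $2^{nI_\tau(X;V|Y)+o(n)}$ words $v^n$ such that every $x^n$ with joint type $\tau_{XY}$ with $y^n$ is completed to type $\tau$ by one of them.

Indeed, a uniformly drawn word of the right conditional type works for a given $x^n$ with probability at least $2^{-nI_\tau(X;V|Y)-o(n)}$. Draw independently and take a union bound over $x^n$.

Apply (T1) and (T2) with $Y=S$, and sum over source types. Since $H(S)+H(X|S)=H(X)$, Eve's optimal probability without the cryptogram is
$$p_0=2^{-nE_0+o(n)}.\tag{7}$$

**Proof of Corollary 3.** Leniency gives $1-\varepsilon_n\le q\le1$. The first assertion therefore follows from (7) and Corollary 2.

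For the simultaneous assertion, use the weights $w_j=\mathbb P(J=j)$ in the proof of (4). They have sum $1$ and are valid for every $D_E$. Block distortion takes only polynomially many values. We can thus include all thresholds in the family of Lemma 5, each with its own optimal $\lambda$, and still have $L=O(n)$. Comparing with the choices of $\lambda$ in the proof of Corollary 2 gives the two stated bounds. These arguments use memorylessness only through (7).

It remains to prove (5), which we do by the tilting method of Bahadur and Rao [13]. Write $D=D_E$ and $D_*=\min_z\mathbb E d_E(X,z)$, and define
$$\psi_z(t)=\ln\mathbb E e^{-td_E(X,z)},\qquad \phi(t)=tD+\max_z\psi_z(t).$$
The convex function $\phi$ has right derivative $D-D_*<0$ at zero. It tends to infinity because $D>0$ and some distortion entry is zero. Hence it has a minimizer $t>0$. The condition $0\in\partial\phi(t)$ gives a law $\nu$ on the maximizing letters with $-\sum_z\nu(z)\psi_z'(t)=D$.

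For a word $z^n$, let $\Delta=\sum_id_E(X_i,z_i)$, and tilt the source law by $e^{-t\Delta}$. Then
$$\mathbb P(\Delta\le nD)=e^{tnD+\sum_i\psi_{z_i}(t)}\ \widetilde{\mathbb E}\big[e^{-t(nD-\Delta)}\mathbf 1\{\Delta\le nD\}\big].\tag{8}$$
The first factor is at most $e^{n\phi(t)}$.

If $d_E(\cdot,z)$ is constant, its value is at least $D_*$. In a word with positive success probability, such letters therefore occupy a fraction at most $D/D_*<1$ of the positions. So the tilted variance of $\Delta$ is $\Theta(n)$, uniformly over these words. By the Berry–Esseen theorem, each unit interval has tilted probability $O(n^{-1/2})$. Summing a geometric series shows that the expectation in (8) is $O(n^{-1/2})$.

Conversely, choose a word over the support of $\nu$ whose type is within $O(1/n)$ of $\nu$. The first factor in (8) equals $e^{n\phi(t)}$. The tilted mean is $nD+O(1)$, so constant letters again occupy a fraction bounded away from one, and the variance is $\Theta(n)$. For a sufficiently large constant $C$, Berry–Esseen gives $[nD-C,nD]$ tilted probability at least a constant times $n^{-1/2}$.

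Thus $p_0=\Theta(n^{-1/2}e^{n\phi(t)})$, and (7) identifies $e^{\phi(t)}=2^{-E_0}$. ∎

## 5. Proof of Theorem 4

### 5.1 The auxiliary alphabet

Allowing an arbitrary finite $\mathcal U$ does not enlarge $\mathcal R(Q,E)$. To prove this, delete letters of probability zero, fix the conditional laws of $(X,W)$ given $U$, and vary the law of $U$. The law of $(X,W)$ and the quantities $H(X|U,W)$ and $I(W;S|U)$ are affine in it.

For $Y=S$ or $Y=(W,S)$, the quantity $R(X|U,Y)$ is convex in it. Indeed, let a coin $C$ choose between two laws of $U$ and their optimal test channels. Then $C$ is independent of $(X,Y)$ given $U$, so
$$I(X;Z|U,Y)\le I(X;Z,C|U,Y)=I(X;Z|U,Y,C).$$

Each of these two convex functions has an affine minorant that is exact at the original law of $U$. We now have $|\mathcal X||\mathcal W|+3$ affine functions in total. By Carathéodory's theorem, a law on at most $|\mathcal X||\mathcal W|+4$ letters preserves their values, and so preserves (6).

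By compactness and continuity, the set $\{(Q,E,\rho,r):(\rho,r)\in\mathcal R(Q,E)\}$ is closed.

### 5.2 Achievability

**Lemma 6.** *Let $\tau$ be a joint $n$-type of $(X,U,W)$ with $\mathbb E_\tau d_L\le D_L$. Let $X^n$ be uniform on the type class $\mathcal T$ of $\tau_X$. For every $K$, there is a deterministic zero-error code with $K$ keys and at most $2^{nI_\tau(X;U,W)+o(n)}$ cryptograms, for which Eve's success probability is at most*
$$2^{o(n)}\Big(2^{-nR_\tau(X|U,S)}+K^{-1}2^{n[I_\tau(W;S|U)-R_\tau(X|U,W,S)]}\Big).$$

*Proof.* All information quantities refer to $\tau$. Apply (T3) twice to obtain words $u_a^n$ for $a\le N_1$ and $w_{a,j}^n$ for $j\in\mathbb Z_{N_2}$, where
$$N_1\le2^{nI(X;U)+o(n)},\qquad N_2\le2^{nI(X;W|U)+o(n)}.$$
Assign each $x^n\in\mathcal T$ a pair $(a,j)$ for which $(x^n,u_a^n,w_{a,j}^n)$ has type $\tau$. With key $k$, Alice sends $(a,j+\theta_k)$. Bob outputs $w_{a,j}^n$.

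For each $(a,s^n,z^n)$, let $f(j)$ be the probability that the assigned pair is $(a,j)$, that $S^n=s^n$, and that the guess $z^n$ succeeds. By (T1),
$$\sum_jf(j)\le A_1:=\frac{2^{n[H(X|U,S)-R(X|U,S)]+o(n)}}{|\mathcal T|},$$
$$\max_jf(j)\le A_2:=\frac{2^{n[H(X|U,W,S)-R(X|U,W,S)]+o(n)}}{|\mathcal T|}.$$

Apply Lemma 5 with $\lambda=1$ to these $2^{O(n)}$ functions. At most $N_12^{nH(S|U)}$ pairs $(a,s^n)$ occur. Eve's success probability is therefore at most
$$N_12^{nH(S|U)}\big(2A_1+O(n)N_2A_2/K\big).$$
Finally, $|\mathcal T|=2^{nH(X)-o(n)}$. Because $S$ is a function of $X$,
$$I(X;U)+H(S|U)+H(X|U,S)=H(X),$$
$$I(X;U,W)+H(S|U)+H(X|U,W,S)=H(X)+I(W;S|U).$$
Substitution gives the claim. ∎

In the constructions below, Alice announces which of polynomially many cases applies. Eve's success probability is the sum of the contributions of the cases. A case in which the cryptogram reveals nothing beyond this announcement contributes at most $p_0$. This is acceptable by (7) and $E\le E_0$.

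**FF.** If the source type $Q$ has $D(Q\|P)\le\alpha$, Alice announces it. She rounds a law witnessing $(\rho,r)\in\mathcal R(Q,E-D(Q\|P))$ and uses Lemma 6 with $\lceil nr\rceil$ key bits. The type class has probability at most $2^{-nD(Q\|P)}$, so it contributes at most $2^{-nE+o(n)}$. For all other types she sends a single error flag. These types have total probability at most $2^{-n\alpha+o(n)}$.

**FV.** Call $Q$ typical if $\|Q-P\|_1\le n^{-1/4}$. Typical types have total probability $1-o(1)$. For a typical type, apply the channel $P_{UW|X}$ that witnesses $(\rho,r)\in\mathcal R(P,E)$.

If $D_L>0$, mix in an $O(n^{-1/4})$ fraction of a zero-distortion channel to restore the distortion constraint. If $D_L=0$, the constraint already holds because $P$ has full support. Then round, announce the type, and use Lemma 6 with $\lceil nr\rceil$ key bits. By continuity, each typical type contributes at most $2^{-nE+o(n)}$.

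By (T3), the atypical types with $D(Q\|P)\le\alpha$ have a common rate–distortion code with at most $2^{n\rho+o(n)}$ words. Alice encrypts its index by a one-time pad, which costs $o(n)$ expected key bits. For the remaining types she sends the error flag.

**VV.** Write $(\rho,r)=\sum_{i=1}^3\lambda_i(\rho_i,r_i)$ as a convex combination of points of $\mathcal R(P,E)$. The largest atom of $P^n$ tends to zero, so $\mathcal X^n$ can be partitioned into three sets of probabilities $\lambda_i+o(1)$.

For a typical sequence in set $i$, Alice announces $i$ and uses the typical-type code above for $(\rho_i,r_i)$. Restricting a code to a subset cannot increase its contribution to Eve's success probability. An atypical sequence is sent losslessly under a one-time pad. Bob never errs, $H(M)\le n\rho+o(n)$, and $\mathbb ET\le nr+o(n)$.

### 5.3 Extracting the auxiliary variable

Fix $\eta>0$. Choose a finite set $\mathcal U$ of distributions on the alphabet of $S$ such that every distribution is at most $2^\eta u$, pointwise, for some $u\in\mathcal U$. Such a set is obtained by rounding probabilities up to a fine grid and normalizing.

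Consider any code and any permutation-invariant law of $X^n$. Choose $U_i\in\mathcal U$, as a function of $(M,S^{i-1})$, so that
$$\mathbb P(S_i=\cdot\mid M,S^{i-1})\le2^\eta U_i(\cdot).\tag{9}$$
Make arbitrary choices on histories of probability zero. Eve can compute $U^n$. Let $\tau$ be the random joint type of $(X^n,U^n,W^n)$. Below, "w.h.p." means with probability tending to one.

**Lemma 7.**

1. *If $\log|\mathcal M|\le n\rho+o(n)$, then $I_\tau(X;U,W)\le\rho+\eta$ w.h.p.*
2. *If $X^n$ is i.i.d., then $\mathbb E I_\tau(X;U,W)\le H(M)/n+o(1)$.*
3. *If $\mathbb ET=O(n)$ and Eve's success probability is at most $2^{-nE+o(n)}$, then w.h.p.*
$$R_\tau(X|U,S)\ge E-\eta,\qquad \frac Tn-I_\tau(W;S|U)+R_\tau(X|U,W,S)\ge E-4\eta.$$

*Proof.* Fix values of $(M,B)$ and a joint type $t$. Then $w^n$ is fixed and $u_i$ is a function of $x^{i-1}$. Hence $\prod_it(x_i|u_i,w_i)$ is a probability distribution on $\mathcal X^n$, with undefined conditionals chosen arbitrarily. It equals $2^{-nH_t(X|U,W)}$ on every sequence that produces type $t$. Therefore
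$$\#\{x^n\text{ producing }t\}\le2^{nH_t(X|U,W)}.\tag{10}$$
Since $u_i$ depends only on $s^{i-1}$, the same argument gives
$$\#\{s^n\text{ producing }t_{SUW}\}\le2^{nH_t(S|U,W)}.\tag{11}$$

*Part 1.* Given $\Omega$, there are at most $|\mathcal M|$ values of $(M,B)$. By permutation invariance, a sequence of type $t_X$ has probability at most $2^{-nH_t(X)+o(n)}$. So (10) gives
$$\mathbb P(\tau=t)\le|\mathcal M|\,2^{-nI_t(X;U,W)+o(n)}.$$
Sum this over the types with $I_t(X;U,W)>\rho+\eta$.

*Part 2.* By (10),
$$nH(P)-H(M)\le H(X^n|M,\Omega)\le n\,\mathbb E H_\tau(X|U,W)+O(\log n).$$
Concavity gives $\mathbb E H_\tau(X)\le H(P)$, and the claim follows.

*Part 3.* Using (T2) with $(U^n,S^n)$, Eve succeeds with probability at least $2^{-o(n)}\mathbb E\,2^{-nR_\tau(X|U,S)}$. Markov's inequality gives the first assertion.

For the second, consider the posterior probability of the true key string,
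$$\pi=\mathbb P(B|M,S^n)=\frac{\mathbb P(B|M)\,\mathbb P(S^n|M,B)}{\mathbb P(S^n|M)},$$
where each mass function is evaluated at the realized values. We bound the three factors.

- We have $T\le n^2$ w.h.p., and $\sum_{|b|\le n^2}2^{-|b|}=n^2+1$. Hence $\mathbb P(B|M)\ge2^{-T-n\eta}$ w.h.p.
- By (11) and a union bound over types, $\mathbb P(S^n|M,B)\ge2^{-nH_\tau(S|U,W)-n\eta}$ w.h.p.
- By (9) and nonnegativity of relative entropy, always
$$\mathbb P(S^n|M)\le2^{n\eta}\prod_iU_i(S_i)\le2^{-nH_\tau(S|U)+n\eta}.$$

Thus, w.h.p.,
$$\pi\ge2^{-T+nI_\tau(W;S|U)-3n\eta}.\tag{12}$$

Now let Eve sample a key string from its posterior and run Bob's decoder. She then applies (T2) to the resulting word together with $(U^n,S^n)$. Her success probability is at least
$$2^{-o(n)}\,\mathbb E\big[\pi\,2^{-nR_\tau(X|U,W,S)}\big].$$
By Markov's inequality, $\pi2^{-nR_\tau(X|U,W,S)}\le2^{-n(E-\eta)}$ w.h.p. Combining this with (12) proves the second assertion. ∎

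### 5.4 Converse

The bound $E\le E_0$ follows from (7).

**FF.** Take $Q$ with $D(Q\|P)<\alpha$, and condition the source on type classes $Q_n\to Q$. Bob's error probability still tends to zero. Eve's optimal success probability is now at most $2^{-n[E-D(Q\|P)]+o(n)}$.

Apply parts 1 and 3 of Lemma 7 to the conditioned source. For large $n$, some realization satisfies all their conclusions and Bob's distortion constraint. A subsequential limit of its joint types shows that
$$(\rho+\eta,r)\in\mathcal R\big(Q,E-D(Q\|P)-4\eta\big).$$
By closedness, we may let $\eta\downarrow0$. Closedness also covers $D(Q\|P)=\alpha$, by approaching $Q$ along the segment from $P$.

The same argument using only part 1 proves that $R_L(Q)\le\rho$ in model FV.

**FV and VV.** Apply Lemma 7 to the unconditioned source. Put $E'=E-4\eta$, and define the bounded continuous function
$$\kappa(t)=\big[E'+I_t(W;S|U)-R_t(X|U,W,S)\big]_+.$$
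Let $\mu$ be a subsequential weak limit of the laws of $\tau$. It is concentrated on laws $t$ with
$$t_X=P,\qquad \mathbb E_td_L\le D_L,\qquad R_t(X|U,S)\ge E'.$$
For each such $t$, the point $(I_t(X;U,W),\kappa(t))$ lies in $\mathcal R(P,E')$. Since $T/n\ge\kappa(\tau)$ w.h.p., we also have $\int\kappa\,d\mu\le r$.

In model FV, part 1 gives $I_t(X;U,W)\le\rho+\eta$ for $\mu$-almost every $t$. At least one of these laws has $\kappa(t)\le r$. So $(\rho+\eta,r)\in\mathcal R(P,E')$, and we let $\eta\downarrow0$.

In model VV, part 2 gives $\int I_t(X;U,W)\,d\mu\le\rho$. Thus $(\rho,r)$ dominates the mean of a bounded random point of $\mathcal R(P,E')$, and so lies in $\operatorname{conv}\mathcal R(P,E')$. By Carathéodory's theorem, this is witnessed by three weights and three laws on the fixed alphabet of Section 5.1. Taking convergent subsequences as $\eta\downarrow0$ gives $(\rho,r)\in\operatorname{conv}\mathcal R(P,E)$. ∎

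## 6. Examples and sharpness

### Variable length can multiply the exponent

Let $X=(A,A')$, where $A$ is a fair bit and $A'$ is independent and uniform on four symbols. Each reproduction letter names one coordinate and gives a value for it. Bob's distortion is zero if that value is correct and one otherwise, and $D_L=0$. Eve has no side information. She wants $A^n$ within Hamming distortion $D\in(0,\frac12)$, so $E_0=1-h(D)$, where $h$ is binary entropy. Take $\rho=1+2D$.

If $W$ names $A'$ with probability $t$, then $H(X|W)\le2(1-t)+t$. Hence $I(X;W)\ge1+t$, which forces $t\le2D$. From $W$ one can then guess $A$ with error probability at most $t/2\le D$. So $F(P,\rho)=0$, and the optimal exponent in models FF and FV is $\min\{E_0,r\}$.

For $E\le E_0$, however, $W=A$ gives $(1,E)\in\mathcal R(P,E)$, and $W=A'$ gives $(2,0)\in\mathcal R(P,E)$. Mix these points with weights $1-2D$ and $2D$. Model VV then achieves
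$$\min\Big\{E_0,\ \frac r{1-2D}\Big\}.$$
For small $r$, the gain is a factor $1/(1-2D)$, which is unbounded as $D\to\frac12$.

### Known plaintext couples compression and secrecy

Let $X=(A,S)$, where $A$ is a fair bit. Independently of $A$, the symbol $S$ reveals $A$ with probability $\beta\in(0,1)$ and is an erasure otherwise. Both Bob and Eve want $A^n$ exactly, so the setting is lenient. Here $E_0=\log\frac2{1+\beta}\le1-\beta$.

Consider model FV with $\rho=1$. Conditions (6) force $W=A$ and $I(U;S|A)=0$. Writing $a=H(A|U)\in[0,1]$, they become
$$E\le(1-\beta)a,\qquad E\le r-\beta a.$$
The optimal exponent is therefore $\min\{E_0,(1-\beta)r\}$. For small $r>0$, it is attained neither by constant $U$ nor by $U=W$.

When $\rho\ge H(X)$, the choice $U=S$ attains $\min\{E_0,r\}$. So the decoupling of compression and secrecy found in [1] fails once Eve knows part of the plaintext.

### The gap at criticality cannot be removed in general

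Taking $\lambda=\ln L$ in (4) gives
$$p^{\rm rand}(2N,K)\le\frac{3L}{\ln L}\max\{p_0,q/K\}.$$
The order $L/\ln L$ is optimal. Let $X$ be uniform on $N=K^2$ points, require zero-error lossless decoding, and let Eve win by naming a $K$-element set that contains $X$. Then $p_0=q/K=1/K$ and $L/\ln L=\Theta(K)$. Each cryptogram is compatible with at most $K$ source values, so Eve always wins.

### The constant below the critical rate

Take fair bits, zero-error lossless decoding, and Hamming radius $t=\lfloor nD_E\rfloor$ for Eve. Suppose there is a binary code of size $K$ with minimum distance greater than $2t$. Adding the key-selected codeword to $X^n$ gives $v(M)=1/K$.

Conversely, suppose $v(M)\le1.1/K$. Then some cryptogram has a posterior, supported on at most $K$ points, that gives every radius-$t$ ball mass at most $1.1/K$. The points of mass greater than $0.55/K$ carry total mass at least $0.45$, so there are at least $0.4K$ of them. No two lie in a common ball, so their pairwise distances exceed $2t$.

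Deciding for which $r$ the constant in $\Theta(1/K)$ tends to one would therefore determine the best asymptotic rate of binary codes with a given relative distance, which is a classical open problem.

**Scope.** The ciphers of Theorem 1 depend on the source law. Theorem 4 assumes that Alice knows Eve's side information; the case in which she does not is not settled here.
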